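\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\Ek}{E_{\kappa}}
\newcommand{\PC}{\mathcal{P}}

\newtheorem*{thm}{Theorem}
\newtheorem{prop}{Proposition}

\title[Unbounded Siegel Disks of Exponential Maps]{An Elementary Proof of
  Rempe's Theorem on Unbounded Siegel Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 Rempe proved that if $\Ek(z)=\exp(z)+\kappa$ has an unbounded Siegel disk,
 then $\kappa$ lies on the boundary of one of the disks in its cycle. We give
 a short, self-contained proof from the theorems of Montel and Hurwitz and
 the maximum principle. It uses neither the absence of wandering domains,
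 nor the classification of periodic Fatou components, nor curves in the
 Julia set.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $f_\lambda(z)=\lambda(e^z-1)$, where $|\lambda|=1$, has an
unbounded Siegel disk around the origin. Must the omitted value $-\lambda$
be a boundary point of this disk? This question of Herman, Baker and Rippon
is Problem~2.86\,(b) in \cite{brannanhayman}. Herman \cite{herman} had shown
that the disk is unbounded for all diophantine rotation numbers, and Rippon
\cite{rippon} later located $-\lambda$ on its boundary for almost all
$\lambda$. The question was answered in full by Rempe \cite{rempe04} and,
according to \cite{rempe08}, independently by Buff and Fagella, whose
unpublished argument we have not seen.

Rempe's proof rests on three substantial results. The absence of wandering
domains \cite{bakerrippon} and the classification of periodic Fatou
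components are used to place the singular value in the Julia set. Curves to
infinity in the Julia set \cite{dgh} are then used to confine the Siegel
disk to a horizontal strip. The generalization in \cite{rempe08} takes as a
hypothesis that the singular values lie in the Julia set, and works with
unbounded connected sets of escaping points. Ye \cite{ye} has recently
proved the absence of wandering domains by hyperbolic area instead of
quasiconformal deformations, which makes the first of the three results more
accessible.

The purpose of this note is to show that none of the three is needed. We
prove Rempe's theorem in its original generality, with no restriction on the
period or the rotation number.

\begin{thm}
 If $\kappa\in\C$ and $U$ is an unbounded Siegel disk of
 $\Ek(z):=\exp(z)+\kappa$, then $\kappa\in\partial\Ek^j(U)$ for some
 $j\geq0$.
\end{thm}

The translation $z\mapsto z+\log\lambda$ conjugates $f_\lambda$ to $\Ek$,
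where $\kappa=\log\lambda-\lambda$, so this answers the question above.

We keep the outline of \cite{rempe04}, as well as its final growth estimate
in a rearranged form, and replace the two main steps. To place $\kappa$ in
the Julia set, we look at a time when its orbit is closer to the Julia set
than ever before (Proposition~\ref{prop:julia}). To confine $U$ to a strip,
we apply the maximum principle to $1/(\Ek^n-\kappa)$ on a closed curve
(Proposition~\ref{prop:strip}).

Some of the ingredients are familiar. Proposition~\ref{prop:disks} is a
version of Fatou's argument with inverse branches, and is close to
\cite[Lemma~3]{bergweiler95} and \cite[Theorem~B]{bfjk}. What matters here
is that at time $n$ only the \emph{first $n$} points of the singular orbit
occur in it. The argument with constant limit functions that ends the proof
of Proposition~\ref{prop:julia} is classical. So is the use of the maximum
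principle to fill in the closure of a Siegel disk; compare
\cite{cheritatroesch}.

\section{Proof of the Theorem}

Write $E:=\Ek$, and let $F$ and $J$ be its Fatou and Julia sets in $\C$.
From iteration theory we need only the definitions and the complete
invariance of $F$ and $J$; see \cite{bergweiler93}. The open disk of radius
$r$ around $z$ is denoted $\D_r(z)$. Set
\[ \kappa_n:=E^n(\kappa)\qquad\text{and}\qquad
   \PC:=\cl{\{\kappa_n:n\geq0\}}. \]

Let $U$ be a Siegel disk of period $q$. Thus $U$ is a component of $F$ on
which $E^q$ is conformally conjugate to an irrational rotation of the unit
disk. In particular, $\partial U$ is an uncountable subset of $J$, and every
point of $U$ is recurrent. The set
\[ W:=U\cup E(U)\cup\dots\cup E^{q-1}(U) \]
satisfies $E(W)=W$, and each of its points has a bounded orbit. Let
$Z\subset W$ be the periodic orbit of the center of $U$.

\begin{prop}\label{prop:disks}
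 Let $z\in F$, and put $z_n:=E^n(z)$ and $r_n:=\dist(z_n,J)$. For all
 sufficiently large $n$, the disk $\D_{2r_n}(z_n)$ meets
 $Z\cup\{\kappa_0,\dots,\kappa_{n-1}\}$.
\end{prop}

\begin{proof}
 Suppose that this fails for infinitely many $n\geq1$, and consider only
 these $n$. Since $E:\C\to\C\setminus\{\kappa\}$ is a covering, $E^n$ is a
 covering over $\C\setminus\{\kappa_0,\dots,\kappa_{n-1}\}$. So there are
 holomorphic maps $g_n:\D_2(0)\to\C$ with
 \[ g_n(0)=z\qquad\text{and}\qquad E^n(g_n(\xi))=z_n+r_n\xi. \]
 By the definition of $r_n$, we have $g_n(\xi_n)\in J$ for some $\xi_n$ with
 $|\xi_n|=1$.

 The sets $Z_k:=E^{-k}(Z)$ increase with $k$, the set $Z_1$ is infinite, and
 $g_n$ omits $Z_n$. By Montel's theorem we may assume that $g_n\to g$
 locally uniformly and that $\xi_n\to\xi$. Then $g(0)\in F$ and
 $g(\xi)\in J$. Hence $g$ is nonconstant, and by Hurwitz's theorem it omits
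 every $Z_k$. This says that all iterates of $E$ omit $Z_1$ on the open set
 $g(\D_2(0))$. By Montel's theorem this set lies in $F$, although it
 contains $g(\xi)$.
\end{proof}

\begin{prop}\label{prop:julia}
 The singular value $\kappa$ lies in $J$.
\end{prop}

\begin{proof}
 We first recover Fatou's inclusion $\partial U\subset\PC$. Given
 $\zeta\in\partial U$ and $\varepsilon>0$, take
 $z\in U\cap\D_\varepsilon(\zeta)$. Its orbit returns to
 $\D_\varepsilon(\zeta)$ infinitely often, and $r_n<\varepsilon$ at these
 times. By Proposition~\ref{prop:disks}, $\D_{3\varepsilon}(\zeta)$ meets
 the closed set $Z\cup\PC$. As $\varepsilon$ is arbitrary and
 $\zeta\notin Z$, we get $\zeta\in\PC$.

 Now suppose that $\kappa\in F$. The numbers $r_n:=\dist(\kappa_n,J)$ are
 positive, and their infimum is zero because $\PC$ meets $J$. So there are
 arbitrarily large $n$ with
 \[ r_n<\min(r_0,\dots,r_{n-1})\qquad\text{and}\qquad 3r_n<\dist(Z,J). \]
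 The second inequality keeps $\D_{2r_n}(\kappa_n)$ away from $Z$. Hence
 Proposition~\ref{prop:disks}, applied to $z=\kappa$, yields $m<n$ with
 \[ |\kappa_n-\kappa_m|<2r_n<r_n+r_m. \]
 The disks $\D_{r_n}(\kappa_n)$ and $\D_{r_m}(\kappa_m)$ therefore overlap,
 and so lie in the same component $V$ of $F$.

 Let $\zeta\in\partial U\subset\PC\cap J$. There are $k_i\to\infty$ such
 that $E^{k_i}(\kappa_m)\to\zeta$, and we may assume that $E^{k_i}$
 converges locally uniformly on $V$. These maps omit $\zeta$ on $V$, so the
 limit is the constant $\zeta$ by Hurwitz's theorem. Thus
 \[ E^{n-m}(\zeta)=\lim_{i\to\infty}E^{n-m}\bigl(E^{k_i}(\kappa_m)\bigr)
    =\lim_{i\to\infty}E^{k_i}(\kappa_n)=\zeta. \]
 So $E^{n-m}$ has uncountably many fixed points, which is impossible.
\end{proof}

\begin{prop}\label{prop:strip}
 If $\kappa\notin\cl{W}$, then $\re z$ is bounded below and $|\im z|$ is
 bounded on $W$.
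\end{prop}

\begin{proof}
 Let $D=\D_\delta(\kappa)$ be disjoint from $W$. For $z\in W$ we have
 $e^{\re z}=|E(z)-\kappa|\geq\delta$, and so $\re z\geq\log\delta$.

 Since $\kappa\in J$, Montel's theorem provides $a\in D$ and $n\geq1$ with
 $E^n(a)\in D$. The function $h:=1/(E^n-\kappa)$ is entire, because $E$
 omits $\kappa$, and
 \[ |h|\leq 1/\delta<|h(a)|\qquad\text{on }\cl{W}. \]

 Suppose that $\im z$ is unbounded on one of the $q$ domains $E^j(U)$. By
 connectedness, this domain contains a sequence $(u_k)$ whose imaginary
 parts are distinct odd multiples of $\pi$. The points
 $w_k:=E(u_k)=\kappa-e^{\re u_k}$ belong to $W$ and to the half-line
 $L:=\{\kappa-t:t\geq\delta\}$. Their real parts are at least $\log\delta$,
 so they accumulate at a point of $\cl{W}$. On a small disk around this
 point we have $|h|<|h(a)|$. Choose $k\neq l$ such that $w_k$ and $w_l$ lie
 in this disk, and join $u_k$ to $u_l$ by a path $\alpha$ in $E^j(U)$.

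 The path $E\circ\alpha$, followed by the segment $[w_l,w_k]\subset L$, is a
 closed curve $\gamma$ which avoids $D$ and on which $|h|<|h(a)|$. The
 argument of $w-\kappa$ changes by $\im u_l-\im u_k\neq0$ along
 $E\circ\alpha$ and is constant on the segment. So $\gamma$ has nonzero
 winding number around $\kappa$, and hence around $a$. Thus $a$ lies in a
 bounded component of $\C\setminus\gamma$, contrary to the maximum
 principle.
\end{proof}

\begin{proof}[Proof of the Theorem]
 Assume that $\kappa$ lies on none of the boundaries $\partial E^j(U)$.
 Being omitted by $E$, it does not lie in $W=E(W)$ either, so
 $\kappa\notin\cl{W}$. By Proposition~\ref{prop:strip}, there is a constant
 $C$ such that $|w-\kappa|\leq\re w+C$ for all $w\in W$. Taking $w=E(z)$
 gives
 \[ e^{\re z}\leq\re E(z)+C\qquad\text{for all }z\in W. \]
 For $z\in W$, the number $M:=\sup_{n\geq0}\re E^n(z)$ is finite, and the
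 last inequality, applied along the orbit of $z$, shows that $e^M\leq M+C$.
 This bounds $M$, and with it $\re z$, from above in terms of $C$ alone.
 Together with Proposition~\ref{prop:strip}, it follows that $W$ is bounded,
 and hence so is $U$.
\end{proof}

\end{document}
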